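# Necessary and sufficient conditions for weighted approximations of Studentized U-type processes

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine all symmetric kernels and sampling laws for which the jackknife-Studentized U-type process of changepoint analysis converges to $(1-2t)B(t)$, where $B$ is a Brownian bridge. No moment is assumed, and the same condition yields weighted approximations for the optimal classes of weights. When the projection is in the domain of attraction of the normal law, we replace the moment of order $5/3$ required by Csörgő, Szyszkowicz and Wang by a best possible tail condition, which is weaker than a moment of order $4/3$. We also correct the limit process in their theorem. For antisymmetric kernels we give a necessary and sufficient condition that covers degenerate kernels as well.

## 1. Introduction and main results: symmetric kernels

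Consider independent observations $X_1,\dots,X_n$ with values in a measurable space. The problem of at most one change is to decide between

$H_0$: all the observations have one common law,

$H_A$: for some unknown $k<n$, the first $k$ observations share one law and the last $n-k$ share another.

Our results concern $H_0$, so from now on $X,X_1,X_2,\dots$ are i.i.d. Fix a symmetric measurable real function $h$ and put $h_{ij}=h(X_i,X_j)$. The tests of Csörgő and Horváth (1988) are built from
$$Z_k=\sum_{i\le k<j\le n}h_{ij},\qquad k=k(t)=\min\{[(n+1)t],n\},\quad 0\le t\le1 .$$
If $E|h_{12}|<\infty$, set
$$\theta=Eh_{12},\qquad g(x)=Eh(x,X)-\theta,\qquad \psi(x,y)=h(x,y)-\theta-g(x)-g(y),$$
together with $\sigma^2=Eg^2(X)$ and $U_n(t)=Z_{k(t)}-n^2t(1-t)\theta$.

Let $W$ be a standard Wiener process and $B(t)=W(t)-tW(1)$. Two limits will occur:
$$G(t)=(1-2t)B(t),\qquad \Gamma(t)=(1-t)W(t)+t\{W(1)-W(t)\}=G(t)+2t(1-t)W(1).$$
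The weight class $Q$ consists of the positive Borel functions on $(0,1)$ that are bounded away from zero on compact subsets, nondecreasing near $0$ and nonincreasing near $1$. For $q\in Q$ and $c>0$ put
$$I(q,c)=\int_0^1\frac1{t(1-t)}\exp\Big(-\frac{cq^2(t)}{t(1-t)}\Big)dt .$$
We write $\|x\|=\sup_{0<t<1}|x(t)|$, and $\Rightarrow$ for weak convergence in $D[0,1]$.

**Definition.** We write $Y_n\rightsquigarrow Y$ if, on an extension of the probability space, there are copies $Y^{(n)}$ of $Y$ such that for every $q\in Q$:

(a) $\|(Y_n-Y^{(n)})/q\|=o_P(1)$ if and only if $I(q,c)<\infty$ for all $c>0$;

(b) $\|Y_n/q\|\to_d\|Y/q\|$, with an a.s. finite limit, if and only if $I(q,c)<\infty$ for some $c>0$.

The approximation in (a) entails weak convergence in the weighted supremum metric. In this notation, Corollary 1 of Csörgő, Szyszkowicz and Wang [CsSzW] (2008) gives the following.

**Theorem A.** *If $0<\sigma^2<\infty$ and $E|h_{12}|^{4/3}<\infty$, then $n^{-3/2}\sigma^{-1}U_n\rightsquigarrow\Gamma$.*

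To remove the unknown parameters, let
$$\hat\theta=\binom n2^{-1}\sum_{i<j}h_{ij},\qquad r_i=\sum_{j\ne i}(h_{ij}-\hat\theta),\qquad R_n^2=\sum_{i=1}^nr_i^2,\qquad \hat\sigma^2=\frac{R_n^2}{n(n-1)^2},$$
and, with $k=k(t)$,
$$\hat U_n(t)=\frac{Z_k-n^2t(1-t)\hat\theta}{n^{3/2}\hat\sigma},\qquad V_n(t)=\frac{Z_k-k(n-k)\hat\theta}{n^{3/2}\hat\sigma}.$$
Studentized quantities are taken to be zero when $R_n=0$. The process $\hat U_n$ is that of CsSzW (2008). The version $V_n$ counts the summands of $Z_k$ exactly, so it does not change when a constant is added to $h$.

The main result of CsSzW (2008), their Theorem 2, asserts that $\hat U_n\rightsquigarrow\Gamma$ if $E|h_{12}|^{5/3}<\infty$ and $g(X)$ is in the domain of attraction of the normal law (DAN).

**Remark 1.** The limit in that assertion, as it appears in arXiv:0711.1385, has to be corrected. For $h(x,y)=x+y$ and even $n$ one has $\hat U_n(1/2)=0$, whereas $\Gamma(1/2)=W(1)/2$. The proof there treats $n^{1/2}(\hat\theta-\theta)/\hat\sigma$ as negligible, but this variable is asymptotically $N(0,4)$. Centring at $\hat\theta$ leads to $G$, and centring at $\theta$ leads to $\Gamma$. We treat both. The form of $G$ already follows from the classical theory when $Eh_{12}^2<\infty$, and we claim no novelty for it.

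As far as we know, the exponent $5/3$ has not been lowered. Nasari (2009) assumes it for Studentized U-statistic processes of any order and for consistency of the jackknife. Jing, Liu, Wang and Zhou (2026) obtain the Berry–Esseen rate for Studentized U-statistics under $E|g|^3+E|\psi|^{5/3}<\infty$, and show that these exponents are optimal for uniform bounds of that kind. Necessary and sufficient conditions are known for self-normalized sums, by Giné, Götze and Mason (1997) and CsSzW (2003). Our main theorem provides such conditions for an arbitrary kernel.

The first form of the condition is computed from the sample:
$$H_n^2=\sum_{i<j}(h_{ij}-\hat\theta)^2,\qquad \Lambda_n=\frac{\max_ir_i^2+H_n^2}{R_n^2}\qquad(\Lambda_n=\infty\text{ if }R_n=0).$$
The second involves only $h$ and the law of $X$. Given constants $\beta_n>0$, define
$$f_n(x,y)=\min\{1,h^2(x,y)/\beta_n^2\},\qquad C_n=\{x:nEf_n(x,X)\le1\},$$
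$$h_n(x,y)=h(x,y)1\{|h(x,y)|\le\beta_n,\ x,y\in C_n\},\qquad \xi_n(x)=\frac n{\beta_n}\{Eh_n(x,X)-Eh_n(X_1,X_2)\},$$
and consider the requirements
$$nP(X\notin C_n)\to0,\qquad n^2E[f_n(X_1,X_2);\,X_1,X_2\in C_n]\to0,\tag{1}$$
$$nP(|\xi_n(X)|>\epsilon)\to0\ \text{ for all }\epsilon>0,\qquad nE[\xi_n^2(X);\,|\xi_n(X)|\le1]\to1.\tag{2}$$

**Theorem 1.** *For any symmetric kernel and any law of $X$, the following are equivalent:*

(i) $\hat U_n\Rightarrow G$;

(ii) $V_n\rightsquigarrow G$;

(iii) $\Lambda_n\to_P0$;

(iv) *(1) and (2) hold for some constants $\beta_n>0$.*

*In that case $R_n/\beta_n\to_P1$. If in addition $\hat\theta/\hat\sigma=O_P(1)$, then $\hat U_n\rightsquigarrow G$.*

Next let $g(X)\in\mathrm{DAN}$, and choose $b_n>0$ with $b_n^{-1}\sum_{i\le n}g(X_i)\to_dN(0,1)$. It is classical that $b_n^2/n$ is slowly varying and tends to $\sigma^2\in(0,\infty]$, and that
$$b_n^{-2}\sum_{i\le n}g^2(X_i)\to_P1,\qquad b_n^{-1}\max_{i\le n}|g(X_i)|\to_P0\tag{3}$$
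(see Giné, Götze and Mason (1997)).

**Theorem 2.** (a) *Suppose that $E|h_{12}|<\infty$, $g(X)\in\mathrm{DAN}$ and*
$$n^2P\big(|\psi(X_1,X_2)|>nb_n\big)\to0.\tag{4}$$
*Then $n\hat\sigma^2/b_n^2\to_P1$, $\ n^{1/2}(\hat\theta-\theta)/\hat\sigma\to_dN(0,4)$, and*
$$\hat U_n\rightsquigarrow G,\qquad n^{-3/2}\hat\sigma^{-1}U_n\rightsquigarrow\Gamma .$$

(b) *Prescribe any centred law in DAN for $g(X)$ and any integrable symmetric law for $\psi(X_1,X_2)$. There are $X$ and $h$ with these laws for which $\hat U_n\Rightarrow G$ holds if and only if (4) does.*

**Corollary 1.** *Suppose that $P(g(X)\ne0)>0$ and*
$$x^{4/3}P(|h_{12}|>x)\to0\qquad(x\to\infty),\tag{5}$$
*as is the case when $E|h_{12}|^{4/3}<\infty$. Then $\hat U_n\Rightarrow G$ if and only if $g(X)\in\mathrm{DAN}$, and then all the conclusions of Theorem 2(a) hold.*

**Remark 2.** Studentization therefore requires no moments beyond those of Theorem A. In Theorem 2(b), take $g(X)=\pm1$ and $P(|\psi|>x)=x^{-4/3}$ for $x\ge1$. This shows that (5) cannot be weakened to boundedness, and that finiteness of all moments of order below $4/3$ is not sufficient.

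**Remark 3.** Theorem 1 covers kernels that have no projection. Let $X=(\chi,\zeta)$, where $\chi$ is a symmetric random sign independent of $\zeta$, and $P(\zeta>x)=1/x$ for $x\ge1$. Let $h_{ij}=\chi_i\zeta_j+\chi_j\zeta_i$. Then $E|h(x,X)|=\infty$ for every $x$. The $i$th row sum is
$$\chi_i\sum_j\zeta_j+\zeta_i\Big(\sum_j\chi_j-2\chi_i\Big).$$
Since $\sum_j\zeta_j/(n\log n)\to_P1$ and $\sum_j\zeta_j^2=O_P(n^2)$, we get $R_n/(n^{3/2}\log n)\to_P1$ and $H_n+\max_i|r_i|=O_P(n^{3/2})$. Hence (iii) holds.

**Remark 4.** Our proofs condition on the sample and randomize its order. In particular, the equivalence of (ii) and (iii) uses only exchangeability, and remains valid when the kernel and the law depend on $n$.

Several of the tools have a history. Horváth and Hušková (2005) studied weighted approximations of permuted U-type processes. The decomposition (10) below is the finite population Hoeffding decomposition; see Bloznelis and Götze (2001), and Chu and Chen (2019) for a related splitting of scan statistics. Obtaining necessity from random signs and the Paley–Zygmund inequality follows Giné and Zinn (1994) and Giné, Götze and Mason (1997). The sets $C_n$ are modelled on truncations in Latała and Zinn (2000). The vector of row sums is also used by Jing et al. (2026).

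Section 2 proves these results, and Section 3 treats antisymmetric kernels. Below, $n\ge4$, $\tau(t)=\{t(1-t)\}^{1/2}$, $|v|$ is the Euclidean norm, and $A$ is a constant that does not depend on $n$ and may vary from line to line.

## 2. Proofs of the main results

We begin with six lemmas. Let $\pi$ be a uniform random permutation of $\{1,\dots,n\}$, independent of everything else. For $v\in\mathbb R^n$ with average $\bar v$, put $S_k(v)=\sum_{i\le k}(v_{\pi(i)}-\bar v)$. The variance formula for sampling without replacement gives
$$ES_k^2(v)\le(k/n)|v|^2.\tag{6}$$
We use the Paley–Zygmund inequality in the form $P(\zeta\ge E\zeta/2)\ge(E\zeta)^2/(4E\zeta^2)$ for $\zeta\ge0$.

**Lemma 1.** *Let $(d_{ij})$ be a nonrandom symmetric $n\times n$ matrix with zero diagonal and zero row sums. Put $\Delta^2=\sum_{i<j}d_{ij}^2$ and $D_k=\sum_{i\le k<j}d_{\pi(i)\pi(j)}$. There are absolute constants $A,a>0$ such that*

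(a) $E\|D_{k(\cdot)}/\tau\|^2\le A\Delta^2$;

(b) $P(|D_{[n/2]}|\ge a\Delta)\ge a$.

*Proof.* We may assume $\Delta>0$. Write $d'_{ij}=d_{\pi(i)\pi(j)}$ and $\alpha=E(d'_{12})^2=2\Delta^2/\{n(n-1)\}$. Multiplying the first and third row sums of $d'$ by $d'_{12}$ and taking expectations gives
$$Ed'_{12}d'_{13}=-\frac\alpha{n-2},\qquad Ed'_{12}d'_{34}=\frac{2\alpha}{(n-2)(n-3)}.\tag{7}$$

(a) The row sums vanish, so $D_k=-2\sum_{i<j\le k}d'_{ij}$. By (7), $ED_k^2\le8\binom k2\alpha\le8(k/n)^2\Delta^2$.

Given $\pi(k+1),\dots,\pi(n)$, the value $\pi(k)$ is uniform on the remaining indices. Hence $D_k/\{k(k-1)\}$, $2\le k\le n$, is a reverse martingale. For $2\le l\le n$, Doob's inequality gives
$$E\max_{l\le k<2l,\ k\le n}(n/k)D_k^2\le A(n/l)ED_l^2\le A(l/n)\Delta^2.$$
Sum over $l=2,4,8,\dots$ and use $D_1=0$ to obtain $E\max_{1\le k<n}(n/k)D_k^2\le A\Delta^2$. Reversing the order gives the same bound with $n/(n-k)$ in place of $n/k$. Since $\tau^2(t)\ge k(n-k)/(n+1)^2$ for $k=k(t)$, and $D_0=D_n=0$, part (a) follows.

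(b) Let $m=[n/2]$. For each $i\le m$, interchange $\pi(i)$ and $\pi(m+i)$ if an independent symmetric sign $\chi_i$ equals $-1$. The new permutation is uniform. Its value of $D_m$ is $-\frac12\sum_{u<v}d_{uv}s_us_v$, where $s_u=1$ if $u$ occupies one of the first $m$ places and $s_u=-1$ otherwise.

Given $\pi$, this is a polynomial $F$ of degree at most two in the signs. The coefficient of $\chi_i\chi_j$ is $-e_{ij}/2$, where
$$e_{ij}=d'_{ij}+d'_{m+i,m+j}-d'_{i,m+j}-d'_{m+i,j}.$$
Thus $E(F^2\mid\pi)\ge\Sigma:=\frac14\sum_{i<j\le m}e_{ij}^2$. By Cauchy–Schwarz, $\Sigma\le\Delta^2$. By (7), $Ee_{ij}^2\ge4\alpha$, so $E\Sigma\ge\binom m2\alpha\ge\Delta^2/10$. It follows that $P(\Sigma\ge\Delta^2/20)\ge1/20$.

Bonami's (1970) inequality for polynomials of degree two states that $E(F^4\mid\pi)\le81\{E(F^2\mid\pi)\}^2$. Paley–Zygmund now gives $P(F^2\ge\Delta^2/40)\ge1/(20\cdot324)$. ∎

For $q\in Q$ define, with $\inf\emptyset=\infty$,
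$$\kappa(q)=\big(2\inf\{c:I(q,c)<\infty\}\big)^{1/2},\qquad L(q)=\max\Big\{\limsup_{t\downarrow0}\frac{|W(t)|}{q(t)},\ \limsup_{t\uparrow1}\frac{|W(1)-W(t)|}{q(t)}\Big\}.$$
Part (a) of the next lemma is due to Csörgő, Csörgő, Horváth and Mason (1986); see also Csörgő and Horváth (1993, Section 4.1). Part (b) is a form of the classical integral test, which we prove because the constant matters.

**Lemma 2.** (a) *If $\kappa(q)<\infty$, then $\tau/q\to0$ at both endpoints and $L(q)<\infty$ a.s. If $\kappa(q)=0$, then $L(q)=0$ a.s.*

(b) *For every $q\in Q$, $L(q)\ge\kappa(q)$ a.s.*

*Proof of (b).* Let $\lambda>0$ and $\lambda^2/2<c<\kappa^2(q)/2$. By symmetry, assume that $I(q,c)$ diverges at $0$. Choose $\rho>1$ and an integer $m$ such that $\lambda^2/\{2(1-\rho^{-m})\}<c/\rho$. Put $t_j=\rho^{-j}$ and $l_j=q(t_j)t_j^{-1/2}$.

For large $j$ we have $q^2(t)/t\ge l_j^2/\rho$ on $[t_j,t_{j-1}]$. Hence $\sum_j\exp(-cl_j^2/\rho)$ diverges, and it does so along some residue class modulo $m$. Given $W(t_{j-m}),W(t_{j-2m}),\dots$, the variable $t_j^{-1/2}W(t_j)$ is normal with variance $1-\rho^{-m}$. So the conditional probability of $|W(t_j)|>\lambda q(t_j)$ is at least a positive constant times $\exp(-cl_j^2/\rho)$. By Lévy's conditional Borel–Cantelli lemma, $L(q)\ge\lambda$ a.s. ∎

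The following estimate is uniform over all finite populations. This is why the weights require no additional hypothesis in Theorem 1(ii).

**Lemma 3.** *If $q\in Q$ and $\lambda>\kappa(q)$, then*
$$\lim_{\delta\downarrow0}\ \sup_n\ \sup_{a\in\mathbb R^n,\,|a|\le1}P\Big(\max_{k\le(n+1)t}|S_k(a)|>\lambda q(t)\text{ for some }t\in(0,\delta]\Big)=0.$$

*Proof.* Let $1\le m\le n/2$, $s=m/n$ and $M(v)=\max_{k\le m}|S_k(v)|$. The sequence $S_k(v)/(n-k)$, $k<n$, is a martingale. Doob's inequality with (6) gives the first bound below, and Markov's inequality gives the second:
$$P(M(v)>x)\le4s|v|^2/x^2,\qquad P(M(v)>x)\le2s\sum_i|v_i|/x.\tag{8}$$

By Hoeffding (1963, Theorem 4), the mean of a convex function of a sample sum is no larger without replacement than with replacement. Suppose $|v|\le1$ and $\max_i|v_i|\le y$. Using $e^z-1-z\le z^2e^{|z|}/2$, we get $Ee^{\pm uS_m(v)}\le\exp(su^2e^{uy}/2)$ for $u>0$. Doob's inequality then yields
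$$P(M(v)>x)\le2\exp\{-u(1-s)x+su^2e^{uy}/2\}.\tag{9}$$

Choose $\mu<\lambda$ and $c$ with $\kappa(q)<\sqrt{2c}<\mu$. Then choose $\rho>1$ and $\eta>0$ with $\mu^2(1-e^\eta/2)>c\rho^2$. Put
$$t_j=\rho^{-j},\qquad q_j=q(t_{j+1}),\qquad K_j=q_jt_j^{-1/2},\qquad y_j=\eta t_j^{1/2}/(\mu K_j).$$
The function $t^{-1}\exp(-cq^2(t)/t)$ is integrable near $0$, and $q^2(t)/t\le\rho^2K_j^2$ on $[t_{j+2},t_{j+1}]$ for large $j$. Therefore $\sum_j\exp(-c\rho^2K_j^2)<\infty$, and $K_j\to\infty$.

Take $\delta=t_J$ with $J$ large. The event in the lemma implies that, for some $j\ge J$, we have $M(a)>\lambda q_j$ with $m=[(n+1)t_j]\ge1$. For such $j$, $s\le t_j/(1-t_j)\le2t_j\le1/2$. Split $a=a'+a''+a'''$ according as
$$|a_i|\le y_j,\qquad y_j<|a_i|\le t_j^{1/2},\qquad |a_i|>t_j^{1/2}.$$

Apply (9) with $x=\mu q_j$ and $u=x/t_j$, so that $uy_j=\eta$. If $J$ is large enough, independently of $n$ and $a$, then
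$$P(M(a')>\mu q_j)\le2\exp(-c\rho^2K_j^2).$$
Apply the two bounds in (8) to $a''$ and $a'''$ respectively, with $x=(\lambda-\mu)q_j/2$. On the support of $a''$ we have $K_j^{-1}\le(\mu/\eta)|a_i|t_j^{-1/2}$. So these two probabilities add up to at most
$$\frac A{K_j}\sum_{i:\,a_i\ne0}a_i^2\min\big\{|a_i|t_j^{-1/2},\ t_j^{1/2}|a_i|^{-1}\big\}.$$
For each $i$, the sum over $j$ of these minima is at most $2/(1-\rho^{-1/2})$. The probability in the lemma is therefore at most
$$2\sum_{j\ge J}\exp(-c\rho^2K_j^2)+A\Big/\inf_{j\ge J}K_j,$$
which tends to $0$ as $J\to\infty$. ∎

**Lemma 4.** *Let $a_n=(a_{n1},\dots,a_{nn})$ and $T_n\in\mathbb R$ be random, with a joint law invariant under permutations of the coordinates of $a_n$. Assume*
$$\sum_ia_{ni}=0,\qquad |a_n|\le1,\qquad |a_n|\to_P1,\qquad\max_i|a_{ni}|\to_P0,\qquad T_n\to_dT.$$
*Put $\mathbb S_n(t)=\sum_{i\le k(t)}a_{ni}$, and let $w(t)$ be either $1$ or $1-2t$. Suppose that $Y_n=w\mathbb S_n+\tau^2T_n+e_n$, where*
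$$\|e_n\|=o_P(1),\qquad\|e_n/\tau\|=O_P(1),\qquad\|Y_n/\tau^2\|<\infty\ \text{a.s. for each }n.$$
*Then $Y_n\rightsquigarrow Y:=wB+\tau^2T$, with $T$ independent of $B$.*

*Proof.* Rosén's (1964) theorem (Billingsley (1968), Theorem 24.1) states that $S_{[n\cdot]}(a_n)\Rightarrow B$ for nonrandom unit vectors with zero sum and $\max_i|a_{ni}|\to0$. Replacing $[nt]$ by $k(t)$ affects at most one summand. Apply the theorem conditionally on $(a_n,T_n)$, along subsequences on which the hypotheses on $a_n$ hold almost surely. It follows that $(\mathbb S_n,T_n)$ converges in law to the independent pair $(B,T)$.

Skorokhod representation and the transfer theorem (Kallenberg (2002), Theorems 4.30 and 6.10) now provide copies $(B_n,T_n')$ of $(B,T)$ with $\|\mathbb S_n-B_n\|+|T_n-T_n'|=o_P(1)$. Put $Y^{(n)}=wB_n+\tau^2T_n'$. Then, for each $q\in Q$ and $\delta>0$,
$$\sup_{\delta\le t\le1-\delta}|Y_n(t)-Y^{(n)}(t)|/q(t)=o_P(1).$$

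Suppose that $\kappa=\kappa(q)<\infty$. Apply Lemma 3 conditionally at $0$, and at $1$ after reversing the order, noting that $n-k(t)\le(n+1)(1-t)$. Since $\tau/q\to0$ at the endpoints, for every $\epsilon>0$,
$$\lim_{\delta\downarrow0}\limsup_nP\Big(\sup_{t\notin[\delta,1-\delta]}|Y_n(t)|/q(t)>\kappa+\epsilon\Big)=0.$$
Also, $Y(t)-W(t)=O(t)$ at $0$, and $|Y(t)|-|W(1)-W(t)|=O(1-t)$ at $1$. Thus the larger of the two endpoint upper limits of $|Y|/q$ is $L(q)$.

If $\kappa=0$, the last two displays and Lemma 2(a) give $\|(Y_n-Y^{(n)})/q\|=o_P(1)$.

For any finite $\kappa$, Lemma 2 gives $\kappa\le\|Y^{(n)}/q\|<\infty$ a.s. The two displays therefore imply
$$P\big(\|Y_n/q\|>\|Y^{(n)}/q\|+\epsilon\big)\to0.$$
The supremum of $|Y|/q$ over $[\delta,1-\delta]$ increases to $\|Y/q\|$ as $\delta\downarrow0$. So the approximation on $[\delta,1-\delta]$ also gives $P(\|Y_n/q\|<\|Y^{(n)}/q\|-\epsilon)\to0$. This proves both sufficiency statements in the Definition.

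For necessity, suppose first that $q(t_j)\le At_j^{1/2}$ along some $t_j\downarrow0$. By Blumenthal's zero-one law, $\limsup_j|W(t_j)|t_j^{-1/2}=\infty$ a.s. Since $Y_n(t)=O(t)$, both $\|Y/q\|$ and $\|(Y_n-Y^{(n)})/q\|$ are a.s. infinite. The same argument applies at $1$. In the remaining case $\tau/q\to0$ at both endpoints, and Lemma 2(b) shows that both norms are a.s. at least $\kappa(q)$. Hence the approximation in (a) forces $\kappa(q)=0$, and a finite limit in (b) forces $\kappa(q)<\infty$. ∎

The last two lemmas concern the vector $r=(r_i)$. Let $\Pi v=(v_i-\bar v)_i$, an orthogonal projection of $\mathbb R^n$. Then $r$ is the image under $\Pi$ of the vector of row sums $\sum_{j\ne i}h_{ij}$. For an integrable kernel, put $\mathbf g=(g(X_i))_i$, $\psi_{ij}=\psi(X_i,X_j)$ and $p_i=\sum_{j\ne i}\psi_{ij}$. We obtain
$$r=(n-2)\Pi\mathbf g+\Pi p.\tag{$*$}$$

**Lemma 5.** *Let $\beta_n>0$. Condition (1) is equivalent to $\sum_{i<j}h_{ij}^2=o_P(\beta_n^2)$. If it holds, then (2) is equivalent to*
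$$R_n/\beta_n\to_P1\quad\text{and}\quad\max_i|r_i|/\beta_n\to_P0.$$

*Proof.* Assume (1). By a union bound, with probability tending to one, $h_{ij}=h_n(X_i,X_j)$ for all $i<j\le n$. Moreover $n^2Eh_n^2(X_1,X_2)=o(\beta_n^2)$. Hence $\sum_{i<j}h_{ij}^2=o_P(\beta_n^2)$.

Conversely, assume this last relation, and let $m=[n/2]$. Then $F=\sum_{i\le m<j}f_n(X_i,X_j)\to_P0$. Condition on $X_1,\dots,X_m$, and suppose that $X_i\notin C_n$ for some $i\le m$. The sum $\sum_{j>m}f_n(X_i,X_j)$ then has conditional mean $\mu>1/2$ and second moment at most $\mu^2+\mu\le3\mu^2$. By Paley–Zygmund,
$$P(F\ge1/4)\ge\{1-P(X\in C_n)^m\}/12.$$
Therefore $nP(X\notin C_n)\to0$.

Let $F'$ be the part of $F$ with $X_i,X_j\in C_n$, and let $\nu=EF'$. In $E(F')^2$, disjoint pairs contribute at most $\nu^2$ and identical pairs at most $\nu$. By the definition of $C_n$, pairs with one common index contribute at most $2\nu$. Thus $P(F'\ge\nu/2)\ge\nu/\{4(\nu+3)\}$. This forces $\nu\to0$, and (1) follows.

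Now assume (1), and apply $(*)$ to $h_n$, whose projection is $g_n=\beta_n\xi_n/n$. With probability tending to one,
$$r-n\mathbf g_n=-2\mathbf g_n-(n-2)\bar g_n(1,\dots,1)+\Pi p^{(n)},$$
where $p^{(n)}$ is formed from the degenerate part of $h_n$. By orthogonality, each term on the right has expected squared norm at most $An^2Eh_n^2=o(\beta_n^2)$. So the two relations in the lemma are equivalent to
$$\sum_i\xi_n^2(X_i)\to_P1\quad\text{and}\quad\max_i|\xi_n(X_i)|\to_P0.$$
The second of these is equivalent to the first half of (2). When it holds, we may restrict the sum to terms with $|\xi_n(X_i)|\le1$. If the restricted sum has mean $\mu_n$, its variance is at most $\epsilon^2\mu_n+nP(|\xi_n(X)|>\epsilon)$ for every $\epsilon>0$, and so is $o(1+\mu_n)$. Hence it tends to $1$ in probability exactly when $\mu_n\to1$. ∎

**Lemma 6.** *Let $\psi$ be integrable and symmetric or antisymmetric, with $E\psi(x,X)=0$ for almost every $x$. Let $\beta_n$ be regularly varying with index $3/2$, and suppose that $n^2P(|\psi_{12}|>\beta_n)\to0$. Then*
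$$\sum_{i<j}\psi_{ij}^2+|p|^2+\Big(\sum_{i<j}\psi_{ij}\Big)^2=o_P(\beta_n^2).$$

*Proof.* The function $N(x)=\max\{n:\beta_n\le x\}$ is regularly varying with index $2/3$, and $N(\beta_n)\sim n$. The hypothesis gives $P(|\psi_{12}|>x)=o(N(x)^{-2})$, where $N^{-2}$ has index $-4/3$. Integrating the tail and using Karamata's theorem,
$$E[\psi_{12}^2;|\psi_{12}|\le\beta_n]=o(\beta_n^2/n^2),\qquad E[|\psi_{12}|;|\psi_{12}|>\beta_n]=o(\beta_n/n^2).$$
Write $\psi=\psi'+\psi''$, where $\psi'$ and $\psi''$ are obtained from $\psi1\{|\psi|\le\beta_n\}$ and $\psi1\{|\psi|>\beta_n\}$ by centring in each variable. For $\psi'$, each of the three terms in the lemma has mean at most $n^2E(\psi'_{12})^2=o(\beta_n^2)$, by orthogonality. For $\psi''$, each is at most $(2\sum_{i<j}|\psi''_{ij}|)^2$, and $E\sum_{i<j}|\psi''_{ij}|=o(\beta_n)$. ∎

**Proof of Theorem 1.** Define $d_{ii}=0$ and, for $i\ne j$, define $d_{ij}$ by
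$$h_{ij}=\hat\theta+\frac{r_i+r_j}{n-2}+d_{ij}.\tag{10}$$
Since $\sum_ir_i=0$, the rows of $(d_{ij})$ sum to zero. With $\Delta_n^2=\sum_{i<j}d_{ij}^2$ and $D_k=\sum_{i\le k<j}d_{ij}$, it follows that
$$H_n^2=\Delta_n^2+\frac{R_n^2}{n-2},\qquad Z_k-k(n-k)\hat\theta=\frac{n-2k}{n-2}\sum_{i\le k}r_i+D_k.\tag{11}$$

Replacing $(X_i)$ by $(X_{\pi(i)})$ preserves the law of the sample. It permutes the indices of $r$ and $d$, and leaves $\hat\theta,R_n,\Delta_n$ unchanged. We may therefore use (6) and Lemma 1 conditionally on the sample.

Let $a_n=r/R_n$, let $\mathbb S_n$ be as in Lemma 4, and let $w(t)=1-2t$. We have $n^{3/2}\hat\sigma=nR_n/(n-1)$, and $|\mathbb S_n(t)|\le\min(k,n-k)^{1/2}\le An^{1/2}\tau(t)$. Thus (11) gives, on $\{R_n>0\}$,
$$V_n=w\mathbb S_n+\frac{n-1}{n}\,\frac{D_{k(\cdot)}}{R_n}+e_n',\qquad\|e'_n/\tau\|\le An^{-1/2}.\tag{12}$$
By Lemma 1(a),
$$\Delta_n/R_n\to_P0\quad\text{implies}\quad\|(V_n-w\mathbb S_n)/\tau\|=o_P(1).\tag{13}$$

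Finally, $|k(n-k)-n^2\tau^2(t)|$ is always at most $n$, and equals $n^2\tau^2(t)$ when $k\in\{0,n\}$. For the other values of $k$, $n\tau^2(t)\ge1/3$. Consequently
$$\|\hat U_n-V_n\|\le n|\hat\theta|/R_n,\qquad\|(\hat U_n-V_n)/\tau\|\le A|\hat\theta|/\hat\sigma.\tag{14}$$

*Each of (i) and (ii) implies (iii).* Both imply $V_n\Rightarrow G$. For (ii), take $q=1$. Under (i), $\hat U_n(1/(2n))\to_P0$, which means that $n\hat\theta/R_n\to_P0$, and (14) applies.

Since $\|G\|>0$ a.s., we get $P(R_n=0)\to0$. Let $m=[n/2]$ and $t_n=m/(n+1)$. As $G$ is continuous and $G(1/2)=0$, we have $V_n(t_n)\to_P0$. Also $|w(t_n)\mathbb S_n(t_n)|\le An^{-1/2}$. So (12) gives $D_m/R_n\to_P0$. By Lemma 1(b),
$$aP(\Delta_n\ge\epsilon R_n>0)\le P(|D_m|\ge a\epsilon R_n>0)\to0.$$
Hence $\Delta_n/R_n\to_P0$, and $H_n/R_n\to_P0$ by (11).

Now (13) shows that $w\mathbb S_n\Rightarrow G$, so the largest jump of $w\mathbb S_n$ tends to zero in probability. Since $w\ge1/2$ on $[0,1/4]$, this gives $\max_{i\le n/4}|r_i|/R_n\to_P0$. For large $n$, five sets of $[n/4]$ indices cover $\{1,\dots,n\}$. By exchangeability, $\max_{i\le n}|r_i|/R_n\to_P0$. This proves (iii).

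*(iii) implies (ii), (i) and the last assertion.* Statement (ii) follows from (11), (13) and Lemma 4 with $T_n=0$.

Under (iii), $h_{12}$ is not a.s. constant. So there are two disjoint compact intervals $J_1,J_2$, each containing $h_{12}$ with positive probability. By the strong law for U-statistics, each eventually contains at least a fixed positive proportion of the $h_{ij}$. For some $\gamma>0$, every real $z$ is at distance at least $\gamma|z|$ from one of the two intervals. Taking $z=\hat\theta$ gives $n|\hat\theta|\le AH_n$ eventually, a.s. Therefore
$$n\hat\theta/R_n\to_P0,\qquad R_n^{-2}\sum_{i<j}h_{ij}^2=R_n^{-2}\Big\{H_n^2+\binom n2\hat\theta^2\Big\}\to_P0.\tag{15}$$
By (14), statement (i) holds. If $\hat\theta/\hat\sigma=O_P(1)$, then (13)–(15) give
$$\|\hat U_n-w\mathbb S_n\|=o_P(1),\qquad\|(\hat U_n-w\mathbb S_n)/\tau\|=O_P(1),\tag{16}$$
and Lemma 4 yields $\hat U_n\rightsquigarrow G$.

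*(iii) is equivalent to (iv).* Since $H_n^2\le\sum_{i<j}h_{ij}^2$, Lemma 5 shows that (iv) implies both (iii) and $R_n/\beta_n\to_P1$. For the converse, by (15) and Lemma 5 it suffices to find constants $\beta_n$ with $R_n/\beta_n\to_P1$. We do so by comparing two halves of the sample.

Let $m=[n/2]$. Let $R'$ and $R''$ be the statistic $R_m$ computed from $X_1,\dots,X_m$ and from $X_{m+1},\dots,X_{2m}$ respectively. By (10), the $i$th row sum of the first half equals
$$\frac{m-2}{n-2}\,r_i+\sum_{j\le m}d_{ij}$$
plus a term not depending on $i$. Centring and the triangle inequality give
$$\bigg|R'-\frac{m-2}{n-2}\Big\{\sum_{i\le m}r_i^2-\frac1m\Big(\sum_{i\le m}r_i\Big)^2\Big\}^{1/2}\bigg|^2\le\sum_{i=1}^n\Big(\sum_{j\le m}d_{ij}\Big)^2.$$
Permute the sample at random and use (6) conditionally. The right side has mean at most $\Delta_n^2$, and $(\sum_{i\le m}r_i)^2$ has mean at most $R_n^2$. The sum $\sum_{i\le m}r_i^2$ has mean $mR_n^2/n$ and variance at most $\sum_ir_i^4\le R_n^4\Lambda_n$. Hence $R'/R_n\to_P2^{-3/2}$. The same holds for $R''$, so $R'/R''\to_P1$.

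The variables $R'$ and $R''$ are independent and have the same law. Let $\mu_n$ be a median of this law, which is positive for large $n$. Then
$$\tfrac12P\big(R'>(1+\epsilon)\mu_n\big)\le P\big(R'>(1+\epsilon)R''\big)\to0,$$
and similarly $P(R'<(1-\epsilon)\mu_n)\to0$. So $\beta_n=2^{3/2}\mu_n$ has the required property. ∎

**Proof of Theorem 2.** (a) Apply Lemma 6 with $\beta_n=nb_n$. Since $|\mathbf g-\Pi\mathbf g|=n^{1/2}|\bar g|=o_P(b_n)$, relations $(*)$ and (3) give $|r-n\mathbf g|=o_P(nb_n)$. Hence
$$R_n/(nb_n)\to_P1,\qquad\max_i|r_i|=o_P(nb_n).$$
Moreover,
$$H_n^2\le\sum_{i<j}(h_{ij}-\theta)^2\le4n|\mathbf g|^2+2\sum_{i<j}\psi_{ij}^2=o_P(n^2b_n^2).$$
Thus $\Lambda_n\to_P0$ and $n\hat\sigma^2/b_n^2\to_P1$.

Lemma 6 also gives $\hat\theta-\theta=2\bar g+o_P(b_n/n)$. Therefore $T_n:=n^{1/2}(\hat\theta-\theta)/\hat\sigma\to_dN(0,4)$. Since $\liminf b_n^2/n>0$, we have $\hat\theta/\hat\sigma=O_P(1)$, and Theorem 1 gives $\hat U_n\rightsquigarrow G$.

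Finally, $n^{-3/2}\hat\sigma^{-1}U_n=\hat U_n+\tau^2T_n$, and $T_n$ is a symmetric function of the sample. By (16), Lemma 4 applies with $T=2W(1)$, which is independent of $B$. The limit is $G+2\tau^2W(1)=\Gamma$.

(b) Let $X=(\zeta,\chi,\omega)$ have independent components. Here $\zeta$ has the law prescribed for $g(X)$, $\chi$ is a symmetric sign, and $\omega$ is uniform on $\mathbb R/\mathbb Z$. Choose $f\ge0$ so that $f(\omega)$ has the law prescribed for $|\psi_{12}|$, and put
$$h_{ij}=\zeta_i+\zeta_j+\chi_i\chi_jf(\omega_i+\omega_j).$$
Then $g(X)=\zeta$ and $\psi_{ij}=\chi_i\chi_jf(\omega_i+\omega_j)$ have the required laws. By (a), only the necessity of (4) remains.

Suppose that $\hat U_n\Rightarrow G$, and put $\Psi_n^2=\sum_{i<j}\psi_{ij}^2$. Given the $\omega_i$, the mean of $|p|^2$ is $2\Psi_n^2$. So $(*)$ and (3) give $R_n\le O_P(nb_n)+O_P(1)\Psi_n$. By Theorem 1 and (15),
$$\Psi_n\le\Big(\sum_{i<j}h_{ij}^2\Big)^{1/2}+(2n)^{1/2}|\mathbf g|\le o_P(nb_n)+o_P(1)\Psi_n.$$
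Hence $\Psi_n=o_P(nb_n)$.

Let $K$ count the pairs $i<j$ with $|\psi_{ij}|>nb_n$, so that $P(K>0)\to0$. The variables $\omega_i+\omega_j$, $i<j$, are pairwise independent. The second moment inequality therefore gives $P(K>0)\ge EK/(1+EK)$. Thus $EK\to0$, which is (4). ∎

**Proof of Corollary 1.** By Jensen's inequality and (5),
$$E(|g(X)+\theta|-x)_+\le E(|h_{12}|-x)_+=o(x^{-1/3}).$$
So $g(X)$, and hence $\psi_{12}$, has tails of order $o(x^{-4/3})$. If $g(X)\in\mathrm{DAN}$, then (4) follows because $\liminf b_n^2/n>0$, and Theorem 2 applies.

Conversely, let $\hat U_n\Rightarrow G$. Almost surely, $\bar g\to0$ and $|\mathbf g|^2/n\to\sigma^2\in(0,\infty]$. Lemma 6 with $\beta_n=n^{3/2}$ and $(*)$ give $|r-n\mathbf g|/(n|\mathbf g|)\to_P0$. Theorem 1(iii) then yields
$$\max_ig^2(X_i)\Big/\sum_ig^2(X_i)\to_P0.$$
By O'Brien (1980), this holds exactly when $E[g^2(X);|g(X)|\le x]$ is slowly varying, that is, when $g(X)\in\mathrm{DAN}$. ∎

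## 3. Antisymmetric kernels

Now let $h(x,y)=-h(y,x)$. No centring is needed, and we put
$$r_i=\sum_{j\ne i}h_{ij},\qquad\hat U_n(t)=n^{-3/2}\hat\sigma^{-1}Z_{k(t)},$$
with $R_n$ and $\hat\sigma$ defined from the $r_i$ as before. For integrable $h$, let $g(x)=Eh(x,X)$ and $\psi(x,y)=h(x,y)-g(x)+g(y)$.

Theorem 4 of CsSzW (2008) states that $\hat U_n\rightsquigarrow B$ when $E|h_{12}|^{5/3}<\infty$ and $g(X)\in\mathrm{DAN}$. The exact condition is simpler than in the symmetric case.

**Theorem 3.** *For any antisymmetric kernel, the following are equivalent:*

(i) $\hat U_n\Rightarrow B$;

(ii) $\hat U_n\rightsquigarrow B$;

(iii) $P(R_n=0)\to0$ *and* $\max_i|r_i|/R_n\to_P0$.

**Theorem 4.** *The statements of Theorem 3 hold in each of the following cases:*

(a) $E|h_{12}|<\infty$, $g(X)\in\mathrm{DAN}$ *and (4) holds;*

(b) $0<Eh_{12}^2<\infty$, *whether or not $g$ vanishes.*

*Under (5) and $P(g(X)\ne0)>0$, they hold if and only if $g(X)\in\mathrm{DAN}$.*

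**Remark 5.** By (b), the Studentized test has the same asymptotic critical values for every nonzero square integrable antisymmetric kernel. There is no need to check nondegeneracy.

**Proof of Theorem 3.** The terms $h_{ij}$ with $i,j\le k$ cancel, so $Z_k=\sum_{i\le k}r_i$. Hence $\hat U_n=(1-1/n)\mathbb S_n$, with $a_n=r/R_n$. Since $\|\mathbb S_n/\tau\|\le An^{1/2}$, Lemma 4 with $w=1$ and $T_n=0$ shows that (iii) implies (ii). Clearly (ii) implies (i). Under (i), $P(\hat U_n\equiv0)\to0$, and the largest jump $(1-1/n)\max_i|r_i|/R_n$ tends to zero in probability. This is (iii). ∎

**Proof of Theorem 4.** Here $(*)$ is replaced by $r=n\Pi\mathbf g+p$. In case (a), Lemma 6 gives $|r-n\mathbf g|=o_P(nb_n)$, and (3) yields (iii). The proof of Corollary 1, with this identity and Theorem 3, gives the final assertion.

In case (b), part (a) applies unless $g(X)=0$ a.s., so assume the latter. Put $v(x)=Eh^2(x,X)$. The central limit theorem, applied conditionally on $X_1$, gives $r_1^2/n\to_dv(X_1)N^2$, with $N$ an independent standard normal variable. The means converge as well, so $r_1^2/n$ is uniformly integrable. Therefore
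$$P\big(\max_ir_i^2>\epsilon n^2\big)\le\epsilon^{-1}E\big[r_1^2/n;\ r_1^2/n>\epsilon n\big]\to0.$$

It remains to bound $R_n/n$ from below. Since $h$ is not a.e. zero, its integral over some measurable rectangle is nonzero. So there is a set $C$ for which $u(y)=E[h(X,y)1_C(X)]$ is not a.e. zero. The sum
$$\sum_ir_i1_C(X_i)=\sum_{i<j}h_{ij}\{1_C(X_i)-1_C(X_j)\}$$
has a symmetric, centred, square integrable kernel with projection $u$. By the central limit theorem for U-statistics, $n^{-3/2}$ times this sum converges in law to $N(0,Eu^2(X))$. The absolute value of the sum is at most $n^{1/2}R_n$. Hence $\lim_{\epsilon\downarrow0}\limsup_nP(R_n\le\epsilon n)=0$, and (iii) follows. ∎
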